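\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bu}{\mathsf{Buchi}}
\newcommand{\Tr}{\mathsf{Transience}}
\newcommand{\TB}{\mathsf{TB}}

\title{A Short Proof of the 1-Bit Bound for B\"uchi and Transience
Objectives in Concurrent Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider concurrent zero-sum stochastic games with countably many states,
in which Max has countable and Min has finite action sets.
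Kiefer, Mayr, Shirmohammadi and Totzke proved that one bit of public memory
lets Max play $\eps$-optimally, from all states at once, for the conjunction
of a B\"uchi objective and Transience.
Hence a step counter and one bit suffice for B\"uchi objectives.
We give a short proof of this theorem in its full form, with multiplicative
error, deterministic memory updates, and deterministic actions in turn-based
games. Their theorem on memoryless strategies for Transience drops out as a
special case. The only result from game theory that we use is the minimax
theorem for finite matrices.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
In a concurrent stochastic game \citep{Shapley53}, two players, Max and Min,
repeatedly choose actions at the same time, and the chosen pair determines the
distribution of the next state. Max wants the play to satisfy a given
objective, and Min wants to prevent this. A play satisfies the \emph{B\"uchi}
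objective if it returns to a target set $T$ infinitely often. It satisfies
\emph{Transience} if each state occurs in it only finitely often.
Optimal strategies may fail to exist for either objective, so one asks how much
memory an $\eps$-optimal strategy needs.

For countable Markov decision processes, the answers were found by
\citet{KMST19,KMST21}. \citet{KMST25} extended them to countable concurrent
games with finite Min action sets. Their main theorem says that one bit of
public memory is enough for the conjunction of B\"uchi and Transience.
They deduce that one bit and a step counter are enough for B\"uchi, which was
new even for finite games. By a separate argument they show that Transience
alone needs no memory. The bound for B\"uchi is tight: in the Bad Match,
Max achieves nothing with only a step counter or with only finite memory
\citep{MS96,KMST25}.

The proof of the main theorem in \citep{KMST25}, the only one we know, has
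several stages. It first passes to a ``leaky'' game in which each Max action
loses with a small probability. There it solves a system of strict inequalities
for a whole finite set of states. It then applies a theorem on memoryless
strategies for reachability to obtain partial strategies called ``bridges''.
These are installed in an infinite sequence of games with duplicated states.
Finally, the limit of this sequence is analyzed and the resulting strategy is
carried back to the original game.

\paragraph{Our contribution.}
We prove the same three upper bounds (Theorems~\ref{thm:buchi}--\ref{thm:tr})
without any of these stages. The idea is to fix the \emph{payoff} of a state
instead of Max's action there. We go through the states one at a time, and
declare that reaching the current state ends the game with a payoff slightly
below its present value. Lemma~\ref{lem:freeze} shows that this costs little,
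and that it yields a function with finite support whose expectation Max can
strictly increase. A 1-bit strategy can be read off from these functions.
The strict increase forces Transience, and the finite supports force visits
to~$T$. For $T=S$ the bit is never set, so Transience needs no proof of its own.
We also do not assume the determinacy theorem of \citet{Martin98}, since
the existence of the value is a by-product.

Several ingredients come from earlier work.
Treating states one after another with shrinking losses goes back to
\citet{Ornstein69}, and is also the plan of \citet{KMST25}.
Deriving a strict inequality from a Min strategy that restarts at each return
to a state is an idea of \citet[Section~5.1]{KMST25}, which we adapt in
Lemma~\ref{lem:freeze}(b). Our strategy uses its bit in the same way as theirs,
and the reduction from B\"uchi in Section~\ref{sec:cor} is theirs.
Vectors that the one-step operator strictly increases were used by
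\citet{Everett57} to obtain stationary strategies in finite recursive games.
Proving transience by a drift inequality is classical for Markov chains; see,
e.g., \citet{MSZ78}. Value iteration from below is the standard tool for
reachability when Min has finite action sets \citep{FPS20,KMST24}.
What we add is the fixing of payoffs, and the resulting description of a good
strategy by local inequalities in the original game
(Proposition~\ref{prop:potential}).

\section{Preliminaries}

We write $\dist(X)$ for the set of probability distributions on a countable
set~$X$, and $[n]$ for $\{1,\dots,n\}$, so that $[0]=\emptyset$.
Inequalities, maxima and limits of functions are pointwise.
The \emph{support} of a function is the set on which it is nonzero.

\paragraph{Stochastic Games.}
A \emph{game} $\game$ has a countable set $S$ of states. Each $s\in S$ comes
with a nonempty countable set $A(s)$ of Max actions, a nonempty \emph{finite}
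set $B(s)$ of Min actions, and a successor distribution $p(s,a,b)\in\dist(S)$
for all $a\in A(s)$ and $b\in B(s)$. We extend $p$ bilinearly to
\emph{mixed actions} $\alpha\in\dist(A(s))$ and $\beta\in\dist(B(s))$.
The game is \emph{turn-based} if, at each state $s$, the distribution
$p(s,a,b)$ is independent of $a$ or independent of~$b$.

\paragraph{Strategies.}
A \emph{play} is a sequence $s_0a_0b_0s_1a_1b_1\cdots$ of states and actions,
and a \emph{history} is a finite prefix of a play that ends in a state.
A \emph{strategy} of a player maps each history to a mixed action at its last
state. It is \emph{deterministic} if all these mixed actions are Dirac.
We use $\sigma$ for strategies of Max and $\pi$ for strategies of Min.

\paragraph{Probability Measures and Optimality.}
Given the history, the two players sample their actions independently, and the
next state is drawn according to~$p$. For a start state $s$ this defines a
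measure $\Prob_{s,\sigma,\pi}$ on plays, with expectation $\E_{s,\sigma,\pi}$.
A \emph{payoff} is a measurable function $R$ from plays to $[0,1]$; events are
identified with their indicator functions. The \emph{upper value} of $R$ at $s$ is
\[
 \inf_\pi\,\sup_\sigma\ \E_{s,\sigma,\pi}(R).
\]
If exchanging $\inf$ and $\sup$ gives the same number, it is called the
\emph{value}. A strategy $\sigma$ is \emph{multiplicatively $\eps$-optimal}
from $s$ if $\E_{s,\sigma,\pi}(R)$ is at least $1-\eps$ times the value, for
every~$\pi$.

We call a Min strategy \emph{$\eta$-good for $R$ from $s$} if, against every
$\sigma$, the expectation of $R$ exceeds the upper value by at most~$\eta$.
By definition, such strategies exist for all $\eta>0$. Min may also start one
after any history ending in~$s$. The same bound then holds for the conditional
expectation of $R$ applied to the remaining play, because Max's behavior after
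that history is again a strategy.

\paragraph{Objectives.}
Fix a target set $T\subseteq S$. The event $\Bu$ consists of the plays with
$s_k\in T$ for infinitely many~$k$. The event $\Tr$ consists of the plays in
which no state occurs infinitely often. Let $\TB=\Bu\cap\Tr$.
Membership in these events is unaffected by deleting a finite prefix.

\paragraph{Strategy Classes.}
A \emph{1-bit} strategy keeps a mode $m\in\{0,1\}$. Its mixed action depends
only on the current state and mode, and after each step it updates the mode
from the old mode and the observed step. We write $\sigma[0]$ for $\sigma$
started in mode~$0$. If the updates are Dirac, i.e., not randomized, then Min
can compute the mode, so the memory is \emph{public}.
In a \emph{1-bit Markov} strategy, actions and updates may also depend on a
step counter, which grows by one in every step.
A \emph{memoryless} strategy depends on the current state only.

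\paragraph{The One-Step Operator.}
For $f\colon S\to[0,1]$ and $\mu\in\dist(S)$ let
$\mu\cdot f=\sum_t\mu(t)f(t)$, and define
\[
 \Phi f(s)\;=\;\sup_{\alpha\in\dist(A(s))}\ \min_{b\in B(s)}\ p(s,\alpha,b)\cdot f .
\]
Clearly $\Phi$ is monotone. We need three more standard facts.

\begin{lemma}\label{lem:phi}
Let $f\colon S\to[0,1]$ and $s\in S$.
\begin{enumerate}
\item[(a)] If $f_1\le f_2\le\cdots$ are nonnegative and converge to $f$, then
 $\Phi f_k(s)$ converges to $\Phi f(s)$.
\item[(b)] There is $\beta\in\dist(B(s))$ with
 $p(s,a,\beta)\cdot f\le\Phi f(s)$ for all $a\in A(s)$.
\item[(c)] In a turn-based game, the supremum in $\Phi f(s)$ can be restricted
 to Dirac~$\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For fixed $\alpha$ and $b$ we have monotone convergence. Increasing limits
commute with the minimum over the finite set $B(s)$, and with the supremum.

(b) Write $A(s)$ as the union of nonempty finite sets
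$A_1\subseteq A_2\subseteq\cdots$. The minimax theorem \citep{vN28} states that
$\max_\alpha\min_\beta\alpha^{\top}M\beta=\min_\beta\max_\alpha\alpha^{\top}M\beta$
for each finite real matrix $M$, where $\alpha,\beta$ range over probability
vectors. So some $\beta_k$ satisfies the inequality for all $a\in A_k$.
Let $\beta$ be a limit point of $(\beta_k)$ in the compact set $\dist(B(s))$.

(c) If $p(s,a,b)$ is independent of $a$, this is trivial. Otherwise it is
independent of $b$, and an average over actions is at most their supremum.
\end{proof}

We say that $f$ is \emph{strict at $s$} if
\[
 f(s)=0\qquad\text{or}\qquad f(s)<\Phi f(s).
\]
Since $\Phi$ is monotone, the maximum of finitely many functions that are
strict at $s$ is strict at~$s$.

\section{The Main Results}

The following are the three upper bounds of \citet{KMST25}.
In each of them $\game$ is any game as defined above and $\eps>0$.
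Our proofs also show that the values in question exist.

\begin{theorem}\label{thm:buchi}
For the objective $\Bu$, there is a 1-bit Markov strategy $\sigma$ of Max with
Dirac updates such that $\sigma[0]$ is multiplicatively $\eps$-optimal from all
states, for every initial value of the step counter.
In turn-based games, $\sigma$ can be taken deterministic.
\end{theorem}

\begin{theorem}[Main theorem]\label{thm:tb}
For the objective $\TB$, there is a 1-bit strategy $\sigma$ of Max with Dirac
updates such that $\sigma[0]$ is multiplicatively $\eps$-optimal from all states.
In turn-based games, $\sigma$ can be taken deterministic.
\end{theorem}

\begin{theorem}\label{thm:tr}
For the objective $\Tr$, some memoryless strategy of Max is multiplicatively
$\eps$-optimal from all states.
In turn-based games, it can be taken deterministic.
\end{theorem}

We prove Theorem~\ref{thm:tb} in Section~\ref{sec:tb} and derive the other two
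in Section~\ref{sec:cor}.

\section{Transient B\"uchi Games}\label{sec:tb}

If $S$ is finite, then $\TB$ is empty and every strategy is optimal.
So let $S=\{1,2,3,\dots\}$. We may assume $\eps<1$.
Put $r=1-\eps$, and let $v(s)$ be the upper value of $\TB$ at~$s$.
The strategy will be built from the following functions.

\begin{proposition}\label{prop:potential}
There are a function $u\colon S\to[0,1]$ with $u\ge rv$, and functions
$f_0,f_1,\ldots\colon S\to[0,1]$ with finite supports, such that for every $n$:
\begin{enumerate}
\item[(i)] $f_n\le u$, with equality on $[n]$;
\item[(ii)] $f_n$ is strict at all states in $[n]$ and at all states outside $T$.
\end{enumerate}
\end{proposition}

\subsection{The Key Lemma}

We will choose the numbers $u(1),u(2),\ldots\in[0,1]$ in this order.
Once $u(1),\dots,u(n)$ are chosen, define a payoff $R_n$ by
\[
 R_n=\begin{cases}
   u(t)      &\text{if the play visits $[n]$, and $t$ is the first state of $[n]$ it visits,}\\
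   \one_{\TB}&\text{if the play never visits $[n]$.}
 \end{cases}
\]
The start state counts as visited. Let $w_n(s)$ be the upper value of $R_n$
at~$s$. Then $w_0=v$, and $w_n=u$ on~$[n]$.
Deleting a prefix that avoids $[n]$ does not change~$R_n$.
Also, $R_n$ is determined as soon as $[n]$ is visited, so at that moment Min can
abandon an $\eta$-good strategy for $R_n$ without affecting its guarantee.

For $n\ge1$, let $D_n$ be the event that the play visits $n$ without having
visited $[n-1]$ earlier. Then
\begin{equation}\label{eq:D}
 R_n=u(n)\ \text{ on }D_n,\qquad\qquad R_n=R_{n-1}\ \text{ outside }D_n .
\end{equation}

\begin{lemma}\label{lem:freeze}
Let $n\ge1$, let $u(1),\dots,u(n-1)\in[0,1]$ be given, and let $0<\kappa<1$.
Choose $u(n)=\kappa\,w_{n-1}(n)$. Then:
\begin{enumerate}
\item[(a)] $w_n\ge\kappa\,w_{n-1}$.
\item[(b)] There are $\theta<1$ and a function $c\colon S\to[0,1]$ with finite
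 support such that $c\le\theta w_n$, the function $c$ is strict at all states
 outside $T\cup[n]$, and $\Phi c(n)>u(n)$ unless $u(n)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a start state $s$ and $\eta>0$. Min follows an $\eta$-good strategy
for~$R_n$. If $D_n$ occurs, she switches at the first visit to $n$ to an
$\eta$-good strategy for~$R_{n-1}$. By~\eqref{eq:D}, against every $\sigma$,
\[
 \kappa\,\E(R_{n-1})
 \;\le\;\E\bigl(R_n\one_{\overline{D_n}}\bigr)
        +\Prob(D_n)\,\kappa\bigl(w_{n-1}(n)+\eta\bigr)
 \;\le\;\E(R_n)+\eta
 \;\le\;w_n(s)+2\eta .
\]
Since $\eta$ is arbitrary, $\kappa\,w_{n-1}(s)\le w_n(s)$.

\medskip
(b) If $u(n)=0$, take $c=0$. Assume $u(n)>0$.

\emph{Candidates for $c$.} Define
\[
 \Psi f(t)=\begin{cases}
   w_n(t)                   &\text{if }t\in T\cup[n],\\
   \min\{w_n(t),\Phi f(t)\} &\text{otherwise,}
 \end{cases}
 \qquad
 \varphi_0=0,\qquad
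 \varphi_k=\bigl(1-\tfrac1k\bigr)\,\one_{[k]}\,\Psi\varphi_{k-1}.
\]
As $\Psi$ is monotone, induction gives $\varphi_0\le\varphi_1\le\cdots$.
By Lemma~\ref{lem:phi}(a), the limit $\varphi$ satisfies $\varphi=\Psi\varphi$.
For $k\ge1$, the function $\varphi_k$ has finite support and is at most
$(1-\frac1k)w_n$. Outside $T\cup[n]$ we have
$\varphi_k\le(1-\frac1k)\Phi\varphi_{k-1}\le(1-\frac1k)\Phi\varphi_k$,
so $\varphi_k$ is strict there. It therefore suffices to prove
\[
 \Phi\varphi(n)>u(n),
\]
because then $c=\varphi_k$ works for large $k$, again by Lemma~\ref{lem:phi}(a).

\emph{A strategy for Min.} Suppose that $\Phi\varphi(n)\le u(n)$.
Note that $\varphi(n)=w_n(n)=u(n)$. Let
$Y=\{n\}\cup\{t\mid\varphi(t)<w_n(t)\}$.
From $\varphi=\Psi\varphi$ and our supposition we get
\begin{equation}\label{eq:Y}
 \Phi\varphi\le\varphi\ \text{ on }Y,\qquad
 \varphi=w_n\ \text{ outside }Y,\qquad
 Y\cap(T\cup[n])=\{n\}.
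\end{equation}
Fix $\eta>0$. Starting in state $n$, Min plays in rounds $j=1,2,\dots$,
each of which begins where the previous one ended.
Suppose that round $j$ begins in state~$t$.
\begin{itemize}
\item If $t\in Y$, the round is \emph{short} and lasts one step. Min plays a
 mixed action $\beta$ with $p(t,a,\beta)\cdot\varphi\le\varphi(t)$ for all~$a$.
 It exists by~\eqref{eq:Y} and Lemma~\ref{lem:phi}(b).
\item If $t\notin Y$, the round is \emph{long}. Min follows an
 $\eta2^{-j}$-good strategy for $R_n$ from~$t$. If the remaining play lies
 in $D_n$, the round ends at its first visit to~$n$. Otherwise the round lasts
 forever.
\end{itemize}
Every round takes at least one step. Moreover, no state of $[n-1]$ is visited
strictly before the beginning of any round. So $R_{n-1}$ has the same value on
the whole play as on the suffix from the beginning of any round.

\emph{What it guarantees.} Fix any $\sigma$. Let $Z_j=\varphi(t)$ if round $j$
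begins in state $t$, and $Z_j=R_{n-1}$ if round $j$ never begins.
In the latter case $Z_{j+1}=Z_j$. Now condition on a history at which round $j$
begins, in state~$t$. If the round is short, the conditional expectation of
$Z_{j+1}$ is at most $\varphi(t)$. If it is long, then by~\eqref{eq:D} the
variable $Z_{j+1}$ equals $R_n$ of the remaining play, so its conditional
expectation is at most $w_n(t)+\eta2^{-j}=\varphi(t)+\eta2^{-j}$.
Hence $\E(Z_{j+1})\le\E(Z_j)+\eta2^{-j}$. Since $Z_1=u(n)$, we obtain
\[
 \E(Z_j)\le u(n)+\eta\qquad\text{for all }j.
\]

We claim that $R_{n-1}\le\liminf_jZ_j$ on every play. This is clear if there
are only finitely many rounds. If there are infinitely many, the play never
visits $[n-1]$, and every long round ends in~$n$. So either $n$ is visited
infinitely often, or from some point on all rounds are short and the play stays
in $Y\setminus\{n\}$, which is disjoint from~$T$. In both cases the play is not
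in $\TB$, and $R_{n-1}=0$.

By Fatou's lemma, $\E(R_{n-1})\le u(n)+\eta$. As $\sigma$ and $\eta$ were
arbitrary, $w_{n-1}(n)\le u(n)=\kappa\,w_{n-1}(n)$.
This contradicts $u(n)>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:potential}}

We choose $u(n)$, a function $c_n$ and a number $\theta_n\in(0,1)$ by induction
on $n$, maintaining
\begin{equation}\label{eq:inv}
 \max\{rv,\,c_1,\dots,c_n\}\;\le\;\theta_n\,w_n .
\end{equation}
For $n=0$ take $\theta_0=r$. For $n\ge1$ apply Lemma~\ref{lem:freeze} with
$\kappa=\sqrt{\theta_{n-1}}$. This defines $u(n)$, and part~(a) gives
$\theta_{n-1}w_{n-1}=\kappa^2w_{n-1}\le\kappa\,w_n$.
Take $c_n=c$ and $\theta$ from part~(b).
Then~\eqref{eq:inv} holds with $\theta_n=\max\{\kappa,\theta\}$.

For each state $t$ we have $w_n(t)=u(t)$ as soon as $n\ge t$.
So~\eqref{eq:inv}, for large $n$, shows that $rv\le u$ and that $c_j\le u$ for
all~$j$. Define
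\[
 f_n=\max\{u\,\one_{[n]},\,c_1,\dots,c_n\}.
\]
This function has finite support and satisfies~(i).
If $j\in[n]$ and $u(j)>0$, then $\Phi f_n(j)\ge\Phi c_j(j)>u(j)=f_n(j)$.
So $f_n$ is strict on~$[n]$. At a state outside $T\cup[n]$, all functions in the
maximum are strict, and hence so is~$f_n$. This proves~(ii). \qed

\subsection{Proof of Theorem~\ref{thm:tb}}\label{sec:strategy}

\paragraph{The strategy.}
Choose $0=n_0<n_1<n_2<\cdots$ such that the support of $f_{n_i}$ is contained
in $[n_{i+1}]$, and write $F_i=[n_i]$ and $g_i=f_{n_i}$.
Let $\ell(s)\ge1$ be the least $i$ with $s\in F_i$.
The \emph{index} of a pair $(s,m)$ of a state and a mode is $\ell(s)-m$.
In a pair $(s,m)$ with index $i$, the strategy $\sigma$ tries to increase~$g_i$,
as follows.
\begin{itemize}
\item \emph{Action.} If $0<g_i(s)<\Phi g_i(s)$, it plays a fixed mixed action
 $\alpha$ for which
 \[
  \delta(s,m):=\min_{b\in B(s)}p(s,\alpha,b)\cdot g_i\;-\;g_i(s)
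 \]
 is positive. Otherwise it plays some fixed pure action, and we put
 $\delta(s,m)=0$.
\item \emph{Update.} If the next state lies in $F_i\cup T$, the next mode is~$0$.
 Otherwise it is~$1$.
\end{itemize}
This is a 1-bit strategy with Dirac updates. In a turn-based game,
Lemma~\ref{lem:phi}(c) lets us take every $\alpha$ Dirac.

Under $\sigma[0]$, every pair $(s,m)$ that occurs has $m=0$ or $s\notin T$.
For its index $i$ this means $s\in F_i$ or $s\notin T$, so $g_i$ is strict at
$s$ by Proposition~\ref{prop:potential}(ii). Thus, for these pairs,
\begin{equation}\label{eq:gain}
 g_i(s)>0\quad\Longrightarrow\quad\delta(s,m)>0 .
\end{equation}
Consider a step from a pair with index $i$ to a pair $(t,m')$ with index~$i'$.
Call the step \emph{safe} if $g_i(t)>0$. Every safe step satisfies
\begin{equation}\label{eq:step}
 g_{i'}(t)\ge g_i(t),\qquad\text{and}\qquad i'\le i\ \text{ unless }t\in T .
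\end{equation}
Indeed, if $m'=1$, then $t\notin F_i$, and $t\in F_{i+1}$ by safety, so $i'=i$.
If $m'=0$, then $i'=\ell(t)$, so $g_{i'}(t)=u(t)\ge g_i(t)$ by
Proposition~\ref{prop:potential}(i). If in addition $t\notin T$, then
$t\in F_i$ and so $i'\le i$.

\paragraph{Its performance.}
Fix a start state $s_0$ and a Min strategy~$\pi$. We show that
$\Prob_{s_0,\sigma[0],\pi}(\TB)\ge u(s_0)$, and may assume $u(s_0)>0$.
Let $s_k$, $m_k$ and $i_k$ be the state, mode and index after $k$ steps.
Let $G_k$ be the event that the first $k$ steps are safe, let
$G=\bigcap_kG_k$, and put
\[
 X_k=\one_{G_k}\,g_{i_k}(s_k).
\]
Then $X_0=u(s_0)$, and~\eqref{eq:step} gives
$X_{k+1}\ge\one_{G_k}\,g_{i_k}(s_{k+1})$.
In particular $X_k>0$ on $G_k$, so $\delta(s_k,m_k)>0$ on $G_k$
by~\eqref{eq:gain}. By the choice of Max's actions,
\[
 \E(X_{k+1})\;\ge\;\E(X_k)+\E\bigl(\one_{G_k}\,\delta(s_k,m_k)\bigr).
\]
Sum over $k<K$, use $X_K\le\one_{G_K}$ and $G\subseteq G_k$, and let
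$K\to\infty$. This yields
\[
 u(s_0)+\E\Bigl(\one_G\sum_{k\ge0}\delta(s_k,m_k)\Bigr)\;\le\;\Prob(G).
\]
So $\Prob(G)\ge u(s_0)$, and the series converges on almost every play in~$G$.

Take such a play. Each term of the series is positive and depends only on the
pair $(s_k,m_k)$. Hence no pair occurs infinitely often, and the play is
in~$\Tr$. Since every $F_i$ is finite, $i_k\ge\ell(s_k)-1$ tends to infinity.
By~\eqref{eq:step} the index rises only on steps into $T$, so the play is also
in~$\Bu$. Therefore
\[
 \Prob_{s_0,\sigma[0],\pi}(\TB)\;\ge\;\Prob(G)\;\ge\;u(s_0)\;\ge\;(1-\eps)\,v(s_0).
\]
As $v$ is the upper value and $\eps$ was arbitrary, the value exists and
equals~$v$. Thus $\sigma[0]$ is multiplicatively $\eps$-optimal from every
state. \qed

\section{B\"uchi Games and Transience Games}\label{sec:cor}

\subsection{Proof of Theorem~\ref{thm:buchi}}

Let $\game'$ be the game on $S\times\N$ with target set $T\times\N$ in which
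$(s,k)$ has the actions of $s$, and moves to $(t,k+1)$ with probability
$p(s,a,b)(t)$. It is turn-based if $\game$ is.
No state repeats in $\game'$, so $\TB$ and $\Bu$ coincide there.
For each $k$, erasing the counter identifies the histories and strategies of
$\game'$ from $(s,k)$ with those of $\game$ from $s$, and preserves the
probability of~$\Bu$. Hence $s$ and $(s,k)$ have the same value.
Apply Theorem~\ref{thm:tb} to~$\game'$, and read the second component of the
state as a step counter. This gives a 1-bit Markov strategy in $\game$ with all
the stated properties. \qed

\subsection{Proof of Theorem~\ref{thm:tr}}

The case of finite $S$ is trivial, so let $S$ be infinite and take $T=S$.
Then $\TB=\Tr$, and the update rule in Section~\ref{sec:strategy} always selects
mode~$0$. So $\sigma[0]$ is memoryless. \qed

\begin{thebibliography}{99}

\bibitem[Everett(1957)]{Everett57}
H.~Everett. Recursive games.
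In \emph{Contributions to the Theory of Games III}, Annals of Mathematics
Studies 39, pages 47--78. Princeton University Press, 1957.

\bibitem[Flesch et~al.(2020)]{FPS20}
J.~Flesch, A.~Predtetchinski, and W.~Sudderth.
Positive zero-sum stochastic games with countable state and action spaces.
\emph{Applied Mathematics \& Optimization}, 82:499--516, 2020.

\bibitem[Kiefer et~al.(2019)]{KMST19}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and P.~Totzke.
B\"uchi objectives in countable MDPs. In \emph{ICALP}, 2019.

\bibitem[Kiefer et~al.(2021)]{KMST21}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and P.~Totzke.
Transience in countable MDPs. In \emph{CONCUR}, 2021. arXiv:2012.13739.

\bibitem[Kiefer et~al.(2024)]{KMST24}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and P.~Totzke.
Strategy complexity of reachability in countable stochastic 2-player games.
\emph{Dynamic Games and Applications}, 2024. arXiv:2203.12024.

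\bibitem[Kiefer et~al.(2025)]{KMST25}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and P.~Totzke.
Strategy complexity of B\"uchi and transience objectives in concurrent
stochastic games. In \emph{EC}, 2025. Full version: arXiv:2404.15483.

\bibitem[Maitra and Sudderth(1996)]{MS96}
A.~Maitra and W.~Sudderth.
\emph{Discrete Gambling and Stochastic Games}. Springer, 1996.

\bibitem[Martin(1998)]{Martin98}
D.~A. Martin. The determinacy of Blackwell games.
\emph{Journal of Symbolic Logic}, 63:1565--1581, 1998.

\bibitem[Mertens et~al.(1978)]{MSZ78}
J.-F. Mertens, E.~Samuel-Cahn, and S.~Zamir.
Necessary and sufficient conditions for recurrence and transience of Markov
chains, in terms of inequalities.
\emph{Journal of Applied Probability}, 15:848--851, 1978.

\bibitem[Ornstein(1969)]{Ornstein69}
D.~Ornstein. On the existence of stationary optimal strategies.
\emph{Proceedings of the American Mathematical Society}, 20:563--569, 1969.

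\bibitem[Shapley(1953)]{Shapley53}
L.~S. Shapley. Stochastic games.
\emph{Proceedings of the National Academy of Sciences}, 39:1095--1100, 1953.

\bibitem[von Neumann(1928)]{vN28}
J.~von Neumann. Zur Theorie der Gesellschaftsspiele.
\emph{Mathematische Annalen}, 100:295--320, 1928.

\end{thebibliography}

\end{document}
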